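# Almost every Waldhausen manifold is the boundary of a Milnor fiber

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification:* 14J17, 32S25, 32S30, 57K30.

*Key words:* non-isolated singularities, smoothings, Milnor fiber boundary, plumbing, Grauert's criterion.

## Abstract

The boundary of the Milnor fiber of a smoothing of a complex surface singularity is a Waldhausen graph manifold. We prove a converse. If the Euler number of each Seifert piece of a Waldhausen manifold avoids an explicit bounded interval, then the manifold, with either orientation, bounds the Milnor fiber of a non-isolated surface singularity. We deduce this from an extension of Grauert's criterion: pairwise non-adjacent vertices of non-negative weight may be deleted from a plumbing graph before testing for negative definiteness. The surfaces we construct have only an ordinary double curve outside the origin, and the total spaces of their smoothings have isolated singularities.

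## 1. Introduction

In [M-P-W], Michel, Pichon and Weber describe the boundary $L_t$ of the Milnor fiber of $z^m-g(x,y)$, for $g$ non-reduced, as a Waldhausen manifold. They find in this way manifolds which are not links of normal surface singularities. That $L_t$ is Waldhausen was later proved for all reduced germs in $\mathbf C^3$ in [M-P] and [N-S], and for all smoothings of reduced surface germs by Curmi [C].

This paper is concerned with the converse question: which Waldhausen manifolds occur? For links of normal surfaces the answer is Grauert's criterion [G]: the plumbing graph has to be negative definite, with positive edges. An analogue for Milnor fiber boundaries is asked for in the introduction of [C]. The results we know of in the literature concern particular families. For instance, [N-S] realises the circle bundles of non-negative Euler number by hypersurfaces, and [ML] obtains lens spaces from non-normal toric surfaces. Here we start from the graph.

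1) We attach a smoothing to every plumbing graph in a large class of graphs, which are in general indefinite (Section 4).

2) We prove that the boundary of its Milnor fiber is the plumbed manifold we started with (Section 5).

3) We show that almost every Waldhausen manifold has a graph in this class (Section 6).

For a Seifert piece $M_v$ of a Waldhausen manifold, let $e_0(v)$ be its rational Euler number. Let $\nu(v)$ be the number of its boundary components and exceptional leaves. These notions are recalled in Section 3.

**Theorem 6.1.** *Let $M$ be a Waldhausen manifold such that $|e_0(v)|>\nu(v)+1$ for every piece $M_v$. Then each of $M$ and $-M$ is the boundary of the Milnor fiber of a smoothing of a non-isolated reduced surface singularity.*

The genera, the exceptional leaves, the cycles of the graph, the signs of its edges and the signs of the $e_0(v)$ are all arbitrary. When the Euler numbers vary and the other data are fixed, the manifolds which occur therefore have density one (Corollary 6.2).

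Our conditions are sufficient, and we do not obtain a complete characterisation. An exceptional interval is unavoidable, and its length has to grow linearly with $\nu(v)$; this is explained in Section 7. We work with general smoothings, as in [C], and make no claim about hypersurfaces in $\mathbf C^3$.

## 2. Definitions and main results

Let $(X,0)$ be a normal germ of dimension three and let $f:(X,0)\to(\mathbf C,0)$ be a non-zero holomorphic germ. Assume that $X\setminus f^{-1}(0)$ is smooth. Choose a real analytic function $\rho\ge0$ on $X$ which vanishes only at $0$. For $0<|t|\ll\epsilon\ll1$ put
$$F_t=\{f=t,\ \rho\le\epsilon\},\qquad L_t=\partial F_t .$$
The Milnor fiber $F_t$ has the complex orientation and $L_t$ has the boundary orientation. Their diffeomorphism types are independent of the choices; see [C].

**Definition.** The germ $f$ is a *nodal smoothing* if $X\setminus\{0\}$ is smooth and if, at each point of $f^{-1}(0)\setminus\{0\}$, there are local coordinates in which $f=x$ or $f=xy$. An oriented 3-manifold is *realisable* if it is orientation-preservingly diffeomorphic to $L_t$ for some nodal smoothing.

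Let $\Gamma$ be a connected plumbing graph. Each vertex $v$ has a genus $g_v\ge0$ and a weight $e_v\in\mathbf Z$. Each edge has a sign. Put
$$P=\{v: e_v\ge0\},\qquad Q=\{v:e_v<0\}.$$

**Definition.** The graph $\Gamma$ is *admissible* if:

i) no edge has both ends in $P$;

ii) the full subgraph on $Q$ has only positive edges, and its intersection matrix is negative definite.

The edges between $P$ and $Q$ are subject to no condition.

**Theorem 5.3.** *If $\Gamma$ is admissible, the plumbed manifold $M(\Gamma)$ is realisable. If $P\neq\emptyset$, the surface $f^{-1}(0)$ has a one-dimensional singular locus.*

The strategy is to build a smooth threefold $Y$ around a compact curve, together with a function $f$, and then to contract the curve. A vertex of $Q$ gives a curve in the smooth part of $f^{-1}(0)$, as in a resolution. A vertex of weight zero gives a double curve of $f^{-1}(0)$. This curve is as negative as we like on both sheets, so it does not obstruct the contraction. In $L_t$, however, the contributions of the two sheets are glued into a double, whose Euler number is zero.

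**Remark.** We also have to deform $Y$ so that the nearby fibers contain no compact curves. The idea of this step comes from the work of Laufer [L] and of Bogomolov and de Oliveira [B-O] on deformations of resolutions, and the case $P=\emptyset$ is essentially theirs. We prove the version we need. For Milnor fibers of non-normal isolated singularities, see [PP].

## 3. Three-dimensional manifolds

### 3.1 Plumbing graphs

We follow Neumann [N]. A vertex stands for an oriented circle bundle of Euler number $e_v$ over an oriented surface of genus $g_v$. An edge of sign $\pm$ stands for a gluing by $\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Loops are allowed; a positive loop at $v$ adds $2$ to the diagonal entry of the intersection matrix. The following moves preserve the oriented manifold $M(\Gamma)$ ([N], Proposition 2.1).

(a) Change the signs of all edges at one vertex, except loops. This amounts to reversing the orientations of both the base and the fiber.

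(b) Blow up. Either attach to $v$ a new vertex of genus $0$ and weight $-1$, and lower $e_v$ by one. Or insert such a vertex in an edge, with suitable signs, and lower the weight by one at each end of the edge.

(c) Split a vertex. Replace $v$ by two vertices $v'$, $v''$, both joined by positive edges to a new vertex of genus $0$ and weight $0$. Here $e_{v'}+e_{v''}=e_v$, $g_{v'}=g_v$ and $g_{v''}=0$. The edge ends at $v$ are distributed between $v'$ and $v''$, and each end given to $v''$ changes the sign of its edge. This is the inverse of $0$-chain absorption.

### 3.2 Waldhausen decompositions and Euler numbers

As in [M-P-W], Seifert foliations are assumed to be orientable. By a *Waldhausen manifold* we mean a closed connected oriented 3-manifold $M$ cut along tori into Seifert pieces $M_v$, such that the leaves coming from the two sides of each torus $T$ are not parallel. Let $p_T\ge1$ be the absolute value of their intersection number.

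Fill each boundary component of $M_v$ with a solid torus whose meridian is a leaf from the other side. The rational Euler number of the resulting closed Seifert manifold is denoted by $e_0(v)$. Our convention is that the boundary of a disc bundle of degree $e$ has Euler number $e$. Reversing the orientation of $M$ changes the sign of $e_0(v)$ and preserves $\nu(v)$.

By [N], Sections 4 and 5, $M$ has a plumbing graph of the following form. There is one vertex $v$, called a *node*, for each piece. Each exceptional leaf gives a bamboo attached to its node. Each torus $T$ gives a bamboo of determinant $\pm p_T$ joining two nodes, which may coincide. This bamboo may be empty, and then it is just an edge. The vertices of the bamboos have genus $0$ and weights $\le-2$. Moreover
$$e_0(v)=e_v+\sum_{j=1}^{\nu(v)}r_j,\qquad 0\le r_j<1. \tag{$*$}$$
Here $r_j=0$ if the $j$-th bamboo at $v$ is empty. Otherwise $1/r_j=b_1-1/(b_2-\cdots)$, where $-b_1,-b_2,\dots$ are its weights read from $v$.

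## 4. From a plumbing graph to a smoothing

We use the following three results of complex analysis.

**(G)** A connected compact curve in a smooth surface can be contracted to a normal point if its intersection matrix is negative definite [G].

**(V)** Let $\pi$ be such a contraction and let $K$ be the canonical divisor of the smooth surface. If a $\mathbf Q$-divisor $D$ has non-negative degree on every contracted curve, then $R^1\pi_*\mathcal O(K+\lceil D\rceil)=0$ ([Sa], Theorem 2.2).

**(R)** Let $Y$ be a complex space with a holomorphic map to a disc. Assume that the central fiber is holomorphically convex and has a maximal compact analytic subset $\mathcal C$ without isolated points. Then $\mathcal C$ has a holomorphically convex neighborhood in $Y$. Indeed the map is 1-convex near $\mathcal C$ by Riemenschneider [R], and the conclusion follows from [K-S] and [Si].

Let $\Gamma$ be admissible. By move (b), we attach $e_a$ vertices of weight $-1$ to each $a\in P$. These are isolated in the subgraph on $Q$, so the graph stays admissible. **From now on $e_a=0$ for all $a\in P$.** All spaces below are germs along compact curves, and we shrink their representatives when necessary.

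**(4.1) The surface $S$.** Fix a large integer $m$. For $a\in P$ put $b_a=m(g_a+1)$ and let $C_a$ be a copy of $\mathbf P^1$. On $C_a$ choose $g_a+1$ *special points*, and one *attaching point* for each edge at $a$. All these points are distinct. Let $C_a^+$ and $C_a^-$ be the zero sections of two copies of the line bundle $\mathcal O(-b_a)$ on $C_a$. For $i\in Q$, let $C_i$ be the zero section of a line bundle of degree $e_i$ on a curve of genus $g_i$.

We plumb these bundles holomorphically, by exchanging local base and fiber coordinates. An edge between $i,j\in Q$ gives a plumbing of $C_i$ with $C_j$. An edge of sign $\pm$ between $i\in Q$ and $a\in P$ gives a plumbing of $C_i$ with $C_a^\pm$ at its attaching point.

We get a smooth surface $S$, possibly disconnected, containing a compact curve $E$. Near $C_a^\pm$, the surface is a neighborhood of the zero section of $\mathcal O(-b_a)$, and the other branches of $E$ are fibers. By condition ii), $E$ is negative definite when $m$ is large.

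Let $E'$ be the union of the curves $C_i$, $i\in Q$, which meet no $C_a^\pm$. We blow down the smooth rational $(-1)$-curves in $E'$ until none is left, and keep the same notation. Components of $E$ may become singular. Negative definiteness is preserved, and neither the neighborhoods of the $C_a^\pm$ nor the boundary of a neighborhood of $E$ changes. If $E$ has become a point, then $M(\Gamma)=S^3$ is realised by a coordinate function on $\mathbf C^3$. We exclude this case.

**Lemma 4.2.** *Let $A$ be a non-empty connected union of components of $E'$. There is a holomorphic 2-form $\omega_A$ on a neighborhood of $A$ in $S$ which is non-zero at some point of $A$.*

**Proof of Lemma 4.2.** Choose a $\mathbf Q$-divisor $G$ supported on $A$ with negative degree on every component of $A$. Its coefficients are positive. After perturbing and rescaling $G$, we may assume that one component $C$ has coefficient $1$ and that the others have smaller coefficients. Then $\lceil-G\rceil=-C$. By (V), every section of $K|_C$ extends to a neighborhood of $A$. Riemann–Roch and adjunction give
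$$\chi(K|_C)=K\cdot C+1-p_a(C)=p_a(C)-1-C^2 .$$
This is positive, since $C^2<0$ and $C$ is not a smooth rational $(-1)$-curve. Hence $K|_C$ has a non-zero section. ∎

**Lemma 4.3.** *There is a deformation $t:\mathcal S\to\Delta$ of $S$ over a disc such that:*

1) *$\mathcal S=S\times\Delta$ near each $C_a^\pm$;*

2) *no effective divisor, defined near $E'$ in $\mathcal S$, cuts out on $S$ a non-zero divisor supported on $E'$.*

**Proof of Lemma 4.3.** Fix a form $\omega_A$ for each of the finitely many curves $A$ of Lemma 4.2. On each component $C_i$ of $E'$ choose a smooth point $p_i$ of $E$. We choose it so that, for each $A\supset C_i$, the form $\omega_A$ vanishes at $p_i$ only if it vanishes at every point of $C_i$. Take coordinates $(w,u)$ centered at $p_i$ with $C_i=\{u=0\}$.

Let $c_i$ be complex numbers. In $S\times\Delta$, cut out a neighborhood of a small disc of $C_i$ around $p_i$. Glue it back, along a neighborhood of an annulus, by
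$$(w,u,t)\longmapsto(w,\ u+tc_i/w,\ t).$$
Doing this for all $i$ gives a deformation $\mathcal S$ satisfying 1). Its Kodaira–Spencer cocycle consists of the vector fields $\xi_i=c_iw^{-1}\partial_u$.

Suppose that a divisor of $\mathcal S$ cuts out $B=\sum n_iC_i\neq0$, supported on $E'$. We may assume that the support $A$ of $B$ is connected. Write local equations of the divisor as $h_0+th_1+\cdots$ in the product charts. The classes of $h_1/h_0$ define sections of $\mathcal O_B(B)$ on these charts. Up to a common sign, they differ on the $i$-th annulus by
$$\xi_i(u^{n_i})/u^{n_i}=n_ic_i/(wu).$$
So this cocycle is zero in $H^1(B,\mathcal O_B(B))$. Multiply it by $\omega_A$. Since $\mathcal O_B(K+B)$ is the dualising sheaf of $B$, we can apply the trace map, which is the sum of the residues. Writing $\omega_A=\lambda_{A,i}\,dw\wedge du$ at the point $p_i$, we obtain
$$\sum_{C_i\subset A} n_i\lambda_{A,i}\,c_i=0 .$$
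At least one $\lambda_{A,i}$ is non-zero, so this is a non-trivial linear equation in $(c_i)$. There are countably many divisors $B$. We choose $(c_i)$ outside the corresponding hyperplanes, and then 2) holds. ∎

**(4.4) The threefold $Y$.** For $a\in P$, let $Y_a$ be the total space of $\mathcal O(-b_a)\oplus\mathcal O(-b_a)$ over $C_a$. We write its points as pairs $(x,y)$. Let $q_a$ be a section of $\mathcal O(2b_a)$ with a zero of order $2m$ at each special point. It has no other zeros. Then
$$f=q_a\,xy$$
is a holomorphic function on $Y_a$. Its divisor consists of the two sheets $\{y=0\}$ and $\{x=0\}$, with multiplicity one, and of the fibers $\Pi\cong\mathbf C^2$ over the special points, with multiplicity $2m$. Near such a plane there are coordinates with $\Pi=\{z=0\}$ and $f=xyz^{2m}$.

Identify the sheet $\{y=0\}$ with $S$ near $C_a^+$, and the sheet $\{x=0\}$ with $S$ near $C_a^-$. Consider an attaching point on $C_a^+$. The other branch of $E$ at this point is a disc in a fiber. Along the punctured disc, $q_ax$ does not vanish. Therefore
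$$(x,y)\longmapsto (x,\ q_axy)\in S\times\Delta$$
identifies a neighborhood of the punctured disc in $Y_a$ with a neighborhood of it in $\mathcal S$, and identifies $f$ with $t$. For an attaching point on $C_a^-$ we exchange the roles of $x$ and $y$.

With these maps we glue neighborhoods of the curves $C_a\subset Y_a$ to a neighborhood of $E\setminus\bigcup C_a^\pm$ in $\mathcal S$. The result is a germ of smooth threefold $Y$, with a function $f$, along a compact curve $\mathcal C$. This curve is obtained from $E$ by identifying each $C_a^+$ with $C_a^-$. It is connected because $\Gamma$ is connected. The set $Y_0=f^{-1}(0)$ is the union of the image of $S$ and of the planes $\Pi$. Near $E'$ we have $Y=\mathcal S$.

**Proposition 4.5.** *There is a proper map $\psi:Y\to X$ onto a normal germ $(X,0)$ such that $\psi^{-1}(0)=\mathcal C$ and $\psi$ is an isomorphism outside $\mathcal C$.*

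**Proof of Proposition 4.5.** We first check the hypothesis of (R). By (G), there are finitely many holomorphic functions $h$ on $S$ with common zero set $E$. Each of them defines a function on the complex space $Y_0$: near $C_a$ it is the restriction of the function $h(x,0)+h(0,y)$ on $Y_a$. For each $a$, choose a section $s_a$ of $\mathcal O(2b_a)$ which is non-zero at the special points. The function $s_axy$ vanishes on both sheets, so it extends by zero to $Y_0$.

The common zero set of all these functions is the compact set $\mathcal C$. Hence they map a neighborhood of $\mathcal C$ in $Y_0$ properly to a ball, and this neighborhood is holomorphically convex. Its compact curves lie in $\mathcal C$, since those of $S$ lie in $E$ and the planes contain none.

By (R), we may assume that $Y$ is holomorphically convex. Let $\psi:Y\to X$ be its Remmert reduction. It is proper with connected fibers, $X$ is normal, and $\mathcal C$ is a fiber. The union $\mathcal E$ of the positive-dimensional fibers is analytic, $\psi$ is an isomorphism outside $\mathcal E$, and $\mathcal E\cap Y_0=\mathcal C$. It remains to show that $\mathcal E=\mathcal C$ near $\mathcal C$.

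Suppose that an irreducible component $\mathcal D$ of $\mathcal E$ meets $\mathcal C$ and is not contained in $Y_0$. Then $f$ is non-constant on $\mathcal D$. A general point of $\mathcal D$ lies on a curve of $\mathcal D$ along which $f$ is constant, so $\dim\mathcal D\ge2$. Since $\mathcal D\cap Y_0\subset\mathcal C$, the set $\mathcal D$ is a surface. We now use the fact that two surfaces in a smooth threefold have no isolated point of intersection.

The set $\mathcal D\cap\Pi$ is contained in $\mathcal C\cap\Pi$, which is one point. So it is empty, and $\mathcal D\cap C_a$ is finite for every $a$.

Let $p\in C_a$. As the attaching points are distinct, one of the two sheets contains no branch of $\mathcal C$ at $p$ other than $C_a$. Near $p$, the intersection of $\mathcal D$ with this sheet is contained in the finite set $\mathcal D\cap C_a$. Hence $p\notin\mathcal D$.

Thus $\mathcal D\cap Y_0$ is a non-empty union of components of $\mathcal C$, disjoint from all the $C_a$. It is therefore contained in $E'$. This contradicts Lemma 4.3. ∎

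The function $f$ descends to $X$. It is not reduced when $P\ne\emptyset$, and we correct this by a base change.

**Proposition 4.6.** *Let $X'$ be the normalisation of $\{\tau^{2m}=f\}\subset X\times\mathbf C$. Then $\tau$ is a nodal smoothing on $X'$, with the same Milnor fiber as $f$. If $P\neq\emptyset$, the surface $\tau^{-1}(0)$ has a non-empty double curve.*

**Proof of Proposition 4.6.** The function $f$ vanishes to order one along a divisor through $0$. So $\tau^{2m}-f$ is irreducible over the fraction field of $\mathcal O_{X,0}$, and $X'$ has a single point above $0$.

At a point of $Y_0\setminus\mathcal C$, the function $f$ has one of the forms $x$, $z^{2m}$ or $xz^{2m}$. In the first two cases $X'$ is smooth and $\tau$ is a coordinate. In the third case $w=\tau/z$ is a coordinate on $X'$, with $x=w^{2m}$ and $\tau=wz$. The third case occurs along the two axes of each plane $\Pi$.

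Finally, $X'\to X$ is finite and maps $\{\tau=s\}$ isomorphically onto $\{f=s^{2m}\}$ for $s\neq0$. Using the pull-back of $\rho$, we see that the Milnor fibers agree. ∎

## 5. The trunk and the vanishing zone

We compute $L_t$ in $Y$, where we also write $\rho$ for $\rho\circ\psi$. As in [M-P-W], $L_t$ is the union of a trunk, which comes from the link of $S$, and of a vanishing zone. Here the vanishing zone lies above the planes $\Pi$.

Let $L_S=S\cap\{\rho=\epsilon\}$. By [Mu] and the uniqueness of neighborhoods [D], $L_S$ is the boundary of the plumbing in (4.1). Under this identification, the axes of the planes $\Pi$ cut out the circle fibers above the special points of the $C_a^\pm$. Let $N_0$ be the manifold with boundary obtained from $L_S$ by real oriented blow-up of these circles.

Each plane $\Pi$, with coordinates such that $f=xyz^{2m}$, gives two boundary tori of $N_0$. The torus $T^+$, on the sheet $\{y=0\}$, has coordinates $(\arg x,\arg z)$. The torus $T^-$, on the sheet $\{x=0\}$, has coordinates $(\arg y,\arg z)$.

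**Lemma 5.1.** *The oriented manifold $L_t$ is obtained from $N_0$ by gluing each $T^+$ to the corresponding $T^-$, by the map which preserves $\arg z$ and satisfies*
$$\arg x+\arg y+2m\arg z=0. \tag{$**$}$$

**Proof of Lemma 5.1.** For small $\epsilon$, the set $\Sigma=\{\rho=\epsilon\}$ is a smooth 5-manifold, transverse to the components of $Y_0$ and to their intersections. We use A'Campo's model of the nearby fiber [A]. Let $\widehat\Sigma$ be the real oriented blow-up of $\Sigma$ along the components of $\{f=0\}$. It is a manifold with corners. The map $\arg f$ extends to $\widehat\Sigma$ and is a submersion on every boundary stratum.

Near $\partial\widehat\Sigma$, choose a vector field which preserves $\arg f$ and points inward along every face. Up to a positive factor, $|f|$ is a monomial in the functions defining the faces. So $|f|$ increases along the flow near $\partial\widehat\Sigma$. For small real $t>0$, the flow therefore identifies $\partial\widehat\Sigma\cap\{\arg f=0\}$ with $L_t$.

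Since $f$ has multiplicity one along $S$, the part above $L_S$ is $N_0$. Its orientation is that of $L_t$, because $F_t$ is a small holomorphic deformation of $S$ there.

The link of $\Pi$, blown up along the two axes, is a thickened torus. The map $(\arg x,\arg y)$ is a homotopy equivalence from it to $S^1\times S^1$. The part of $\partial\widehat\Sigma\cap\{\arg f=0\}$ above it is the $2m$-fold covering defined by $(**)$. This is again a thickened torus. Its ends are $T^+$ and $T^-$, and all three arguments are defined on it and satisfy $(**)$. Collapsing it gives a gluing of $T^+$ to $T^-$ which acts on $H^1$ as stated. A homeomorphism of tori is determined up to isotopy by its action on $H^1$. ∎

Let $B_a$ be the sphere $C_a$ with each special point replaced by its circle of directions. Let $W_a^\pm\to B_a$ be the circle bundles associated with the two sheets. The manifold $N_0$ is obtained by plumbing the $W_a^\pm$ and the circle bundles of the vertices of $Q$. These plumbings take place in the interior of $W_a^\pm$. We may therefore perform the gluing of Lemma 5.1 first. Call the result $W_a=W_a^+\cup W_a^-$.

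**Lemma 5.2.** *The manifold $W_a$ is a circle bundle of Euler number $0$ over a closed orientable surface of genus $g_a$. Its base and its fibers can be oriented so that both orientations are the complex ones on $W_a^+$, and both are opposite to the complex ones on $W_a^-$.*

**Proof of Lemma 5.2.** The relation $q_axy\in\mathbf R_{>0}$ defines a diffeomorphism $\iota:W_a^+\to W_a^-$ over the whole of $B_a$. It reverses the orientation of the fibers, and on the boundary it is the gluing $(**)$. Hence $W_a$ is the double of $W_a^+$.

Since $B_a$ has non-empty boundary, $W_a^+\cong B_a\times S^1$. So $W_a$ is the product of $S^1$ with the double of $B_a$. The double of a sphere with $g_a+1$ holes has genus $g_a$. Extend the complex orientations of the base and fibers of $W_a^+$ to this product. On the other half, the orientation of the base is reversed by doubling, and that of the fibers is reversed by $\iota$. ∎

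**Theorem 5.3.** *If $\Gamma$ is admissible, the plumbed manifold $M(\Gamma)$ is realisable. If $P\neq\emptyset$, the surface $f^{-1}(0)$ has a one-dimensional singular locus.*

**Proof of Theorem 5.3.** By Lemmas 5.1 and 5.2, $L_t$ is plumbed from the bundles of the vertices of $Q$ and from the bundles $W_a$, which have genus $g_a$ and Euler number $0=e_a$. All plumbings in $S$ are positive for the complex orientations. With the orientations of Lemma 5.2, those performed on $W_a^+$ are positive and those performed on $W_a^-$ are negative. By the choices in (4.1), the resulting graph is $\Gamma$.

Thus $L_t$ is orientation-preservingly homeomorphic, hence diffeomorphic, to $M(\Gamma)$. Proposition 4.6 provides a nodal smoothing with the same boundary and the stated singular locus. ∎

## 6. Which Waldhausen manifolds are obtained?

**Theorem 6.1.** *Let $M$ be a Waldhausen manifold such that $|e_0(v)|>\nu(v)+1$ for every piece $M_v$. Then each of $M$ and $-M$ is the boundary of the Milnor fiber of a smoothing of a non-isolated reduced surface singularity. The smoothing can be chosen nodal.*

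**Proof of Theorem 6.1.** The hypothesis does not depend on the orientation, so it is enough to treat $M$. We transform the graph of 3.2 into an admissible one. Call a node positive or negative according to the sign of $e_0(v)$.

First blow up every edge, loops included, whose two ends are at positive nodes. Such an edge is an empty bamboo. At a positive node, each of the $\nu(v)$ bamboo ends either contributes $r_j<1$ to $(*)$, or contributes $0$ and lowers the weight by at most one. Hence the new weight is at least
$$e_0(v)-\nu(v)>0 .$$

Next, by move (a) at the vertices of the bamboos, we arrange that every negative edge has an end at a node. For each negative edge with no end at a positive node, mark one end lying at a negative node.

Let $v$ be a negative node, with $d''$ marked ends and $d'=\nu(v)-d''$ unmarked ones. By $(*)$ we have $e_v\le e_0(v)<-\nu(v)-1$, so $e_v\le-\nu(v)-2$. Split $v$ by move (c), giving the marked ends to $v''$ and the others to $v'$. Choose the weights
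$$e_{v''}=-d''-1,\qquad e_{v'}=e_v+d''+1\le-d'-1 .$$

In the new graph, $P$ consists of the positive nodes and of the vertices of weight zero created by splitting. It is non-empty, and no edge has both ends in $P$. All edges with both ends in $Q$ are now positive.

For $i\in Q$, let $d_i$ be the number of edge ends at $i$ in the subgraph on $Q$. The quadratic form of this subgraph is
$$\sum_{i\in Q}(e_i+d_i)x_i^2-\sum_{\text{edges }ij}(x_i-x_j)^2 .$$
We have $e_i+d_i\le0$ for all $i$. The inequality is strict at some vertex of each connected component. Indeed, a component either contains a vertex $v'$ or $v''$, or is a bamboo with weights $\le-2$, or is a single vertex of weight $-1$. So the form is negative definite, and Theorem 5.3 applies. ∎

We now make the words "almost every" precise. Let $M$ be any Waldhausen manifold, with $k$ pieces. For $n=(n_v)\in\mathbf Z^k$, let $M(n)$ be obtained by adding $n_v$ to the weight of each node $v$. This preserves the base orbifolds and the numbers $p_T$ and $\nu(v)$. It replaces $e_0(v)$ by $e_0(v)+n_v$.

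**Corollary 6.2.** *Both $M(n)$ and $-M(n)$ are realisable for all $n$ outside a union of at most $\sum_v(2\nu(v)+3)$ hyperplanes of the form $n_v=\text{constant}$. In particular, the proportion of such $n$ in $[-R,R]^k$ is $1-O(1/R)$.*

**Proof of the Corollary.** At most $2\nu(v)+3$ integers $n_v$ satisfy $|e_0(v)+n_v|\le\nu(v)+1$. ∎

**Remark.** Suppose that all the base orbifolds have negative Euler characteristic. The decomposition is then the canonical one. By [N], $M(n)$ can be the link of a normal surface singularity only if all its rational Euler numbers are negative. So the links, taken with either orientation, have upper density at most $2^{1-k}$ in this family.

When the graph is a tree, as it is for rational homology spheres, no splitting is needed. The condition on the negative pieces then becomes exactly Grauert's.

**Theorem 6.3.** *Let $M$ be a Waldhausen manifold whose graph is a tree. Let $V$ be the set of pieces with $e_0(v)\le\nu(v)-1$. Consider the symmetric matrix indexed by $V$ with diagonal entries $e_0(v)$, with entry $1/p_T$ for two pieces separated by a torus $T$, and with all other entries zero. If this matrix is negative definite, or if $V$ is empty, then $M$ is realisable.*

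**Proof of Theorem 6.3.** In the graph of 3.2, blow up the edges joining two nodes outside $V$. As before, the weight of a node outside $V$ becomes at least $e_0(v)-\nu(v)>-1$, so it is non-negative. These nodes are now pairwise non-adjacent. Since the graph is a tree, we can make all edges positive by move (a).

Consider the intersection matrix of the remaining vertices. The block formed by the bamboos and the new vertices is negative definite. By $(*)$ and the description of $p_T$ in 3.2, its Schur complement is the matrix of the statement. Hence the graph is admissible. ∎

## 7. Examples

**7.1.** Take any connected bipartite plumbing graph with non-negative weights on one side and negative weights on the other. It is admissible, whatever the genera and the signs of the edges.

The simplest case has one edge and two vertices of positive genus, with weights $a\geq1$ and $-b\le-1$. Its rational Euler numbers are $a$ and $-b$. By the remark in Section 6, it is not the link of a normal surface singularity for either orientation. It is realisable for both.

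**7.2.** Suppose that the weight of each vertex is at least its number of edge ends. Blowing up all the edges gives a graph as in 7.1. In particular, the link of a rational surface singularity with reduced fundamental cycle is realisable with the reversed orientation.

**7.3.** A Milnor fiber is a Stein domain when $\rho$ is the squared distance in an embedding. So the manifolds of Theorem 6.1 are Stein fillable with both orientations. This also shows that some hypothesis is needed.

Consider the star-shaped graph with a central vertex of genus $0$ and weight $-1$, and with $\nu\ge3$ bamboos such that
$$r_1=\tfrac12,\qquad r_2=\dots=r_\nu=r,\qquad \tfrac13\le r<\tfrac12 .$$
This Seifert manifold is of special type in the sense of Lecuona and Lisca, who prove that such manifolds have no symplectic filling [L-L]. It is therefore not the boundary of a Milnor fiber.

Its rational Euler number tends to $\nu/2-1$ as $r$ tends to $1/2$. So the bound $\nu+1$ in Theorem 6.1 cannot be replaced by any number smaller than $\nu/2-1$. If the central weight is raised from $-1$ to $0$, the graph becomes admissible and the manifold is realisable.
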